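\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{thmtools,thm-restate}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{obs}[thm]{Observation}
\numberwithin{equation}{section}

\DeclareMathOperator{\mad}{mad}
\DeclareMathOperator{\diam}{diam}

\title[A short proof of the pseudoforest diameter bounds]{A Short Proof of the Pseudoforest Strong Nine Dragon Tree Theorem with Diameter Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mies, Moore and Smith-Roberge proved that a graph of maximum average degree at most $2(k+\frac{d}{d+k+1})$ decomposes into $k$ pseudoforests and a forest whose components have at most $d$ edges and obey optimal bounds on their diameter. We give a short direct proof of their theorem in full. We take a fractional orientation whose fractional edges form a forest, and round it greedily. The size bound and all of the diameter bounds then follow from one inequality. The only result we rely on is Hall's Theorem.
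\end{abstract}

\maketitle

\section{Introduction}

This paper is about decomposing sparse graphs. A \textit{decomposition} of a graph $G$ is a collection of subgraphs such that each edge of $G$ lies in exactly one of them. We write $v(G)$ and $e(G)$ for the numbers of vertices and edges of $G$. The model result in the area is due to Nash-Williams \cite{nash}: a loopless graph decomposes into $k$ forests exactly when its \textit{fractional arboricity}, the maximum of $e(H)/(v(H)-1)$ over its subgraphs $H$ with $v(H)\geq 2$, is at most $k$. If the fractional arboricity is only a little larger than $k$, then $k+1$ forests are needed, but one expects that the last of them can be kept very sparse. Montassier, Ossona de Mendez, Raspaud and Zhu \cite{ndtConjs} made this precise.

\begin{conj}[Strong Nine Dragon Tree Conjecture]
Let $k$ and $d$ be positive integers. A graph of fractional arboricity at most $k+\frac{d}{d+k+1}$ decomposes into $k$ forests and one further forest whose components have at most $d$ edges each.
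\end{conj}

Yang \cite{yang} settled the case $d=1$, and Mies and Moore \cite{miesMoore} the range $d\leq 2(k+1)$. Jiang and Yang \cite{ndtt} proved the Nine Dragon Tree Theorem, in which the last forest is only required to have maximum degree at most $d$.

More is known for \textit{pseudoforests}, the graphs with at most one cycle in each component. Here the relevant parameter is the \textit{maximum average degree} $\mad(G)$, the maximum of $2e(H)/v(H)$ over all non-empty subgraphs $H$ of $G$.

\begin{thm}[Hakimi's Theorem, \cite{hakimi}]
The graphs that decompose into $k$ pseudoforests are exactly those with maximum average degree at most $2k$.
\end{thm}

Fan, Li, Song and Yang \cite{fan} showed that if $\mad(G)\leq 2(k+\frac{d}{d+k+1})$, then $G$ decomposes into $k+1$ pseudoforests, the last of which has maximum degree at most $d$. Under the same hypothesis, Grout and Moore \cite{groutMoore} obtained a last pseudoforest with at most $d$ edges in each component; this is the Pseudoforest Strong Nine Dragon Tree Theorem. Mies, Moore and Smith-Roberge went further, and it is their theorem that we reprove.

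\begin{restatable}[\cite{beyond}]{thm}{mainthm}\label{thm:main}
Let $k\geq 1$ and $d\geq 0$ be integers, put $\ell=\lfloor\frac{d-1}{k+1}\rfloor$, and let $G$ be a graph with $\mad(G)\leq 2(k+\frac{d}{d+k+1})$. Then $G$ decomposes into $k$ pseudoforests and a forest $F$ such that each component $K$ of $F$ has these properties:
\begin{itemize}
\item $e(K)\leq d$;
\item $\diam(K)\leq 2\ell+2$, and $\diam(K)\leq 2\ell+1$ when $d\equiv 1 \pmod{k+1}$;
\item if $z\geq 0$ is an integer and $e(K)\geq d-z(k-1)+1$, then $\diam(K)\leq 2z$.
\end{itemize}
\end{restatable}

For instance, $F$ is a star forest when $d\leq k+1$. Separate constructions in \cite{beyond} show that the diameter bounds are best possible; we do not revisit those here.

The proof in \cite{beyond} refines the augmentation method of \cite{fan,groutMoore}. It starts from a vertex-minimal counterexample, distinguishes five types of bad component, and chooses a decomposition that is lexicographically minimal with respect to these types and to an order on the components. Exchange arguments then yield a density estimate for each type. Our proof needs none of this, as it constructs the decomposition outright.

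The idea is as follows. We give all edges the same weight and divide the weight of each edge between its ends, so that every vertex carries less than the weight of $k+1$ edges. We can arrange that the edges which are really divided form a forest $T$, and we find $F$ inside $T$. A vertex that carries $k$ whole edges has little room for anything else. It follows that a subtree of $T$ on $n$ such vertices passes weight at least $n$ up to its parent. The parent removes from $T$ the edges along which it receives the most weight, and its own capacity then limits both the size and the depth of what stays attached to it.

The first step of this plan is standard. Rounding a fractional assignment with acyclic support goes back at least to Lenstra, Shmoys and Tardos \cite{lst}, and was applied to orientations by Ebenlendr, Kr\v{c}\'al and Sgall \cite{eks}. Fractional orientations have been used to decompose graphs by Christiansen and Rotenberg \cite{cr}, and by Christoph, Martinsson, Steiner and Wigderson \cite{cmsw}, from whom we take the word \textit{allocation}. The red-blue terminology follows \cite{groutMoore,beyond}. What we add is the rounding rule of Definition \ref{def:colouring} and its analysis in Lemmas \ref{lem:cluster} and \ref{lem:component}. The proof also gives a polynomial-time algorithm: compute one maximum flow, cancel at most $e(G)$ cycles, and sort the edges at each vertex.

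We close with our conventions. Graphs are finite and may have loops and parallel edges. A loop has just one end and contributes one to its outdegree. Loops and pairs of parallel edges count as cycles. The diameter $\diam(K)$ of a tree $K$ is the number of edges in a longest path. We use Hall's Theorem \cite{hall} in this form: a bipartite graph with sides $A$ and $B$ has a matching covering $A$ if every set $X\subseteq A$ has at least $|X|$ neighbours. The whole proof is in Section \ref{sec:proof}.

\section{Proof of the upper bounds}\label{sec:proof}

We recall the statement to be proved.

\mainthm*

The $k$ pseudoforests will come from an orientation, by way of a well-known fact.

\begin{obs}\label{obs:orientation}
A graph that has an orientation with all outdegrees at most $k$ decomposes into $k$ pseudoforests.
\end{obs}

\begin{proof}
Give the arcs leaving each vertex distinct labels from $\{1,\ldots,k\}$. In the subgraph formed by one label, each component has no more edges than vertices, and so has at most one cycle.
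\end{proof}

\subsection{Picking the allocation}

Fix $k$, $d$ and $G$ as in Theorem \ref{thm:main}, and put
\[
w:=\frac{d+k+1}{k+1}\geq 1, \qquad\text{so that}\qquad d+k=kw+(w-1).
\]
The bound on $\mad(G)$ says that
\begin{equation}\label{eq:sparse}
(d+k+1)\,e(H)\leq (k+1)(d+k)\,v(H)\qquad\text{for every subgraph $H$ of $G$.}
\end{equation}

\begin{definition}
An \textit{allocation} gives each end $u$ of each edge $f$ a \textit{share} $x(u,f)\geq 0$, so that the shares in each edge sum to $w$, and the \textit{load} $\sum_f x(u,f)$ of each vertex $u$ is at most $d+k$. If $x(u,f)=w$, then $u$ \textit{owns} $f$. An edge with no owner is \textit{split}.
\end{definition}

Thus a split edge is not a loop, and both of its shares lie strictly between $0$ and $w$.

\begin{lemma}\label{lem:allocation}
There is an allocation whose split edges form a forest.
\end{lemma}

\begin{proof}
Give each edge $d+k+1$ tokens and each vertex $(k+1)(d+k)$ slots, and allow a token to occupy any slot at an end of its edge. Given a set $X$ of tokens, let $H$ consist of the edges they come from and the ends of these edges. Then $|X|\leq (d+k+1)e(H)$, and $(k+1)(d+k)v(H)$ slots are available to $X$. By \eqref{eq:sparse} and Hall's Theorem, all tokens can be placed in distinct slots. Counting each token as $\frac{1}{k+1}$ gives an allocation.

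Now choose an allocation with as few split edges as possible. Suppose that split edges $f_i=u_iu_{i+1}$, for $1\leq i\leq t$, form a cycle, where $u_{t+1}=u_1$. Let $\epsilon=\min_i x(u_i,f_i)$. For every $i$, decrease $x(u_i,f_i)$ by $\epsilon$ and increase $x(u_{i+1},f_i)$ by $\epsilon$. No load changes, so we get an allocation with fewer split edges, a contradiction.
\end{proof}

Fix such an allocation, and let $T$ be the spanning forest of $G$ formed by the split edges. Choose any root in each component of $T$. The \textit{parent edge} of a non-root vertex is the edge of $T$ joining it to its parent. Since $(k+1)w>d+k$, no vertex owns more than $k$ edges.

\begin{definition}
A vertex is \textit{full} if it owns exactly $k$ edges, and \textit{free} otherwise. A \textit{cluster} is a component of the subgraph of $T$ induced by the full vertices. If a cluster $P$ contains no root, then the parent edge of its vertex nearest the root is the \textit{stem} of $P$. The other end $u$ of the stem is free, and we say that $P$ \textit{hangs from} $u$.
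\end{definition}

\begin{lemma}\label{lem:cluster}
Every cluster $P$ has $v(P)\leq w$. If $P$ hangs from $u$ by the stem $f$, then $v(P)\leq x(u,f)<w$.
\end{lemma}

\begin{proof}
Let $n=v(P)$. Let $s=w-x(u,f)$ be the share of the stem held in $P$, and let $s=0$ if there is no stem. The shares of a full vertex in split edges sum to at most $d+k-kw=w-1$. The vertices of $P$ hold all the weight of the $n-1$ edges of $P$, as well as $s$. Hence $(n-1)w+s\leq n(w-1)$, that is, $n\leq w-s$. Finally, $x(u,f)<w$ because a stem is split.
\end{proof}

\subsection{Picking the red-blue colouring}

For a free vertex $u$, let $A_u$ consist of the edges that $u$ owns and the stems of the clusters hanging from $u$.

\begin{definition}\label{def:colouring}
Each vertex \textit{picks} at most $k$ incident edges, as follows.
\begin{itemize}
\item A full vertex picks the $k$ edges that it owns.
\item A free vertex $u$ first picks its parent edge, if it has one. It then picks edges $f\in A_u$ in non-increasing order of $x(u,f)$, until it has picked $k$ edges in all or $A_u$ is exhausted.
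\end{itemize}
The picked edges are \textit{blue} and the others are \textit{red}. Let $F$ be the spanning subgraph of $G$ formed by the red edges. Its components are the \textit{red components}.
\end{definition}

Direct each blue edge away from a vertex that picked it. By Observation \ref{obs:orientation}, the blue edges decompose into $k$ pseudoforests. It remains to study $F$.

\begin{obs}\label{obs:shape}
$F$ is a forest. Each red component is either a cluster, or consists of a free vertex and some (possibly none) of the clusters hanging from it, together with their stems.
\end{obs}

\begin{proof}
A free vertex $u$ owns at most $k-1$ edges, and it has a larger share in these than in any stem, so it picks all of them. Hence every owned edge is blue, and $F\subseteq T$. An edge of $T$ is the parent edge of a free vertex, or an edge of a cluster, or a stem. Edges of the first kind are blue, and edges of the second kind are red. The description follows, since each cluster has at most one stem.
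\end{proof}

\subsection{Size and diameter of the red components}

All the bounds in Theorem \ref{thm:main} come from the next lemma.

\begin{lemma}\label{lem:component}
For each red component $K$ with at least one edge, there is an integer $m$ with $1\leq m<w$ such that
\[
\diam(K)\leq 2m \qquad\text{and}\qquad e(K)+(k-1)m<d+k.
\]
\end{lemma}

\begin{proof}
If $K$ is a cluster, take $m=e(K)\geq\diam(K)$. Lemma \ref{lem:cluster} gives $m<w$, and so $e(K)+(k-1)m=km<kw\leq d+k$.

Otherwise, by Observation \ref{obs:shape}, $K$ consists of a free vertex $u$ and clusters $P_1,\ldots,P_t$ joined to $u$ by red stems $f_1,\ldots,f_t$, where $t\geq 1$. Let $P_1$ be a largest of these clusters, and take $m=v(P_1)$. Every vertex of $K$ is within distance $m$ of $u$ in $K$, so $\diam(K)\leq 2m$. By Lemma \ref{lem:cluster},
\[
m\leq x(u,f_1)<w \qquad\text{and}\qquad e(K)=\sum_{i=1}^t v(P_i)\leq\sum_{i=1}^t x(u,f_i).
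\]
As $u$ did not pick $f_1\in A_u$, it picked $k$ edges. Those from $A_u$ were preferred to $f_1$, so $u$ has a share of at least $m$ in each of them. At most one of the $k$ edges is not in $A_u$, namely the parent edge of $u$; that edge is split, so $u$ has a positive share in it. Thus the shares of $u$ in these $k$ blue edges sum to more than $(k-1)m$. Adding its shares in the red edges $f_1,\ldots,f_t$, we find that the load of $u$ exceeds $e(K)+(k-1)m$. This load is at most $d+k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We have decomposed $G$ into $k$ pseudoforests and the forest $F$. Let $K$ be a component of $F$. A single vertex satisfies all of the required bounds, so assume that $K$ has an edge, and let $m$ be as in Lemma \ref{lem:component}. The inequalities $m<w$ and $e(K)+(k-1)m<d+k$ give, by integrality, $(m-1)(k+1)\leq d-1$ and $e(K)\leq d-(m-1)(k-1)$. The first of these says that $m\leq\ell+1$, so $\diam(K)\leq 2\ell+2$. The second shows that $e(K)\leq d$.

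If $\diam(K)>2z$ for an integer $z\geq 0$, then $m-1\geq z$, and so
\begin{equation}\label{eq:z}
e(K)\leq d-z(k-1).
\end{equation}
This proves the third property.

Finally, suppose that $d\equiv 1\pmod{k+1}$, so that $d=\ell(k+1)+1$ with $\ell\geq 0$. If $\diam(K)=2\ell+2$, then \eqref{eq:z} with $z=\ell$ gives $e(K)\leq 2\ell+1<\diam(K)$, which is impossible. Hence $\diam(K)\leq 2\ell+1$.
\end{proof}

\end{document}
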